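# The largest spectral gap of a quantum graph with given topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let λ₁ be the spectral gap of a compact connected metric graph with total length L, first Betti number β and N leaves. We prove that L√λ₁ ≤ π(β + N/2 + 1), with equality only for equilateral pumpkin graphs. In particular, the pumpkin is the unique maximiser among leafless graphs of given length and Betti number. The best previous general bound had 3β/2 in place of β + 1. Our result determines the maximum of L√λ₁/π over the edge lengths of any combinatorial graph to within 1. We also find this maximum exactly for two large classes of graphs.

## 1. Introduction

Let Γ be a compact connected metric graph, with loops and multiple edges allowed. Write L for its length, E for its number of edges, β for its first Betti number and N for its number of leaves (vertices of degree one). Let λ₁ be the first positive eigenvalue of the Laplacian with continuity and Kirchhoff conditions. We study the scale-invariant quantity

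$$\kappa(\Gamma)=L\sqrt{\lambda_1}/\pi .$$

For a connected combinatorial graph G, let κ\*(G) be the supremum of κ over all choices of edge lengths.

Two families of graphs play a special role. A *pumpkin* has two vertices joined by p parallel edges; if it is equilateral, then κ = p = β + 1. A *stower* consists of loops and pendant edges attached to a single vertex.

### Previous results

Kennedy, Kurasov, Malenová and Mugnolo [KKMM] began the systematic search for isoperimetric inequalities for λ₁. They proved κ ≤ E for E ≥ 2.

Band and Lévy [BL] posed the problem of optimising λ₁ over the edge lengths of a given graph G. They solved the minimisation problem completely. They found κ\*(G) for trees, stowers and certain graphs glued from these, and proved κ ≤ E − N/2 apart from three small exceptions.

To my knowledge, the best known bounds in terms of β are the following.

- Berkolaiko, Kennedy, Kurasov and Mugnolo [BKKM, Theorem 4.9], improving a result of Ariturk, proved κ ≤ 3β/2 + N/2 for every graph other than the circle.
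- Hofmann and Kennedy [HK, Corollary 1.4] proved κ ≤ β + p if Γ is a union of p ≤ β + 1 edge-disjoint trails. This gives κ ≤ β + 1 for graphs with an Euler trail.

For a general cubic graph, these results only place κ\*(G) between β and 3β/2.

### New results

**Theorem 1.** *Every compact connected metric graph satisfies*

$$\lambda_1\le \frac{\pi^2}{L^2}\Big(\beta+\frac N2+1\Big)^2 .$$

*Equality holds if and only if Γ is an equilateral pumpkin with at least two edges.*

Vertices of degree two are ignored here, so the circle is the pumpkin with two edges. Theorem 1 is the analogue for graphs, in every genus, of maximising λ₁ among surfaces of given area and genus.

A *bond* of G is the set of edges between the two parts of a partition of the vertices into two connected sets. Let b be the largest size of a bond, with b = 0 if G has one vertex. Always b ≤ β + 1. Equality holds exactly when the vertex set splits into two induced trees; such graphs are called *Yutsis graphs*.

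**Theorem 2.** *Let G be a connected graph.*

(a) *We have* max{b, β + N/2} ≤ κ\*(G) ≤ β + N/2 + 1.

(b) *If β ≥ 2, then κ\*(G) = β + N/2 + 1 if and only if G is a leafless Yutsis graph.*

(c) *There is an absolute constant C₀ such that κ\*(G) = β + N/2 whenever b ≤ β + N/2 − C₀.*

(d) *The lower bound in* (a) *can be strict. For every β ≥ 1 there is a graph with N = 2 and*

$$\kappa^*(G)\ge\beta+\tfrac4\pi\arctan\sqrt2>\beta+1.21 .$$

Part (b) solves the Band–Lévy problem for K₄, the Petersen graph and the complete bipartite graphs K_{p,q} with p, q ≥ 3, among others. Recognising cubic Yutsis graphs is NP-complete (see [A]). Hence so is deciding whether a cubic graph has κ\*(G) = β + 1.

Part (c) solves the problem for every graph with at least 2C₀ + 2 leaves and for all large complete graphs. It also covers almost all graphs on n labelled vertices, for which β ∼ n²/4 and b ≤ (1 + o(1))n²/8. Part (d) shows that the two extremal families of [BL] do not always give the maximum.

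The main new ingredient is a local inequality. Regard Γ as an electrical network whose resistances are the edge lengths ℓ_e. If e is not a bridge, put

$$R_e=\ell_e+\big(\text{effective resistance between the ends of } e \text{ in } \Gamma-e\big).$$

**Theorem 3.** *For every edge e that is not a bridge,*

$$\sqrt{\lambda_1}\le \pi\Big(\frac1{R_e}+\frac1L\Big).$$

We combine this with Kirchhoff's classical formula [LP, Chapter 4]. If a spanning tree T is chosen with probability proportional to ∏_{e∈T} 1/ℓ_e, then

$$\mathbb P(e\notin T)=\ell_e/R_e,\qquad\text{and hence}\qquad \sum_{e\text{ not a bridge}}\ell_e/R_e=\beta . \tag{1}$$

The second identity is Foster's theorem. On a bridgeless graph, multiplying Theorem 3 by ℓ_e and summing gives κ ≤ β + 1.

To prove Theorem 3 we map Γ harmonically to a circle and balance a family of test functions by a degree argument, in the spirit of Hersch [H]. A different reduction to one dimension, using the distance function, appears in [KKMM].

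## 2. Conventions

On H¹(Γ), whose elements are continuous at the vertices, put

$$Q(f)=\int_\Gamma |f'|^2-|f|^2 .$$

By the min-max principle, the following conditions are equivalent:

- λ₁ ≥ 1;
- Q ≥ 0 on functions of mean zero;
- Q ≥ 0 on some hyperplane;
- Q is not negative definite on any two-dimensional subspace.

So if λ₁ ≥ 1, two functions with essentially disjoint supports cannot both have Q < 0. Contracting edges preserves the condition λ₁ ≥ 1, because extending a function by constants over the contracted edges can only lower Q.

On an interval of length ℓ, the minimum of Q is

$$(p^2+q^2)\cot\ell-\frac{2pq}{\sin \ell}\qquad\text{or}\qquad -p^2\tan\ell . \tag{2}$$

The first formula applies when ℓ < π and the end values p, q are prescribed. The second applies when ℓ < π/2 and only one end value p is prescribed.

## 3. Proof of Theorem 3

Scale so that λ₁ = 1, and write R = R_e. The claim is trivial if R ≤ π, so assume R > π. Define L₀ by 1/R + 1/L₀ = 1/π, that is,

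$$L_0=\pi+\frac{\pi^2}{R-\pi}.$$

We must show that L ≤ L₀.

### A map to the circle

Let e run from x to y. On e, let u be arclength measured from x. On Γ − e, let u be the potential of the unit current between y and x, normalised by u(y) = ℓ_e and u(x) = R. If e is a loop, this potential is constant. It is affine on each edge and, by the maximum principle, takes values in [ℓ_e, R].

This defines a continuous map u : Γ → ℝ/Rℤ. By conservation of current, every level s that is not the image of a vertex satisfies

$$\sum_{z\in u^{-1}(s)}|u'(z)|=1. \tag{3}$$

In particular |u′| ≤ 1, and the sum of 1/|u′(z)| over each such level is at least 1. Hence the push-forward μ of the length measure has the form

$$\mu=ds+\nu,\qquad \nu\ge0,\qquad \nu(\mathbb R/R\mathbb Z)=L-R .$$

For every Lipschitz function F on the circle, a change of variables and (3) give

$$Q(F\circ u)=\int_0^R\big(|F'|^2-|F|^2\big)\,ds-\int|F|^2\,d\nu. \tag{4}$$

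### A family of test functions

On [0, R], let θ₀(s) = 2πs/R. Let θ₁ be the piecewise affine function with values 0, π, 2π at s = 0, π, R. Define complex-valued functions on the circle by

$$F_r=\begin{cases}\exp i\big((1-r)\theta_0+r\theta_1\big),&0\le r\le1,\\[2pt] F_1+i(r-1)\sin s\;\mathbf 1_{[0,\pi]},& r\ge1.\end{cases}$$

We claim that

$$|F_r|\ge1,\qquad \int_0^R\big(|F_r'|^2-|F_r|^2\big)\,ds\le L_0-R, \tag{5}$$

and that the second inequality is strict if r < 1 and R ≠ 2π.

For r ≤ 1 we have |F_r| = 1 and

$$\int|F_r'|^2=\int\theta_0'^2+r^2\int(\theta_1'-\theta_0')^2\le\int\theta_1'^2=L_0 .$$

For r ≥ 1, the function F_r equals F₁ on [π, R] and equals cos s + ir sin s on [0, π]. The interval [0, π] contributes zero to the integral in (5), whatever the value of r. This proves the claim.

### Balancing

Define Φ : ℂ → ℂ by

$$\Phi(re^{i\tau})=e^{i\tau}\int F_r\Big(s-\frac{R\tau}{2\pi}\Big)\,d\mu(s).$$

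At r = 0 the right-hand side is ∫exp(2πis/R) dμ, which does not depend on τ. So Φ is well defined and continuous.

For r ≥ 1 we have

$$\big|\Phi(re^{i\tau})-i e^{i\tau}(r-1)w(\tau)\big|\le L,$$

where w(τ) is the μ-integral of a translate of sin s · 1_{[0,π]}. Since μ ≥ ds, we have w(τ) ≥ 2. Thus Φ has winding number one on large circles, and therefore has a zero.

So some translate F of some F_r has ∫F dμ = 0, which means that F∘u has mean zero on Γ. Applying Q ≥ 0 to its real and imaginary parts and using (4) and (5), we get

$$0\le Q(F\circ u)\le (L_0-R)-(L-R)=L_0-L. \tag{6}$$

This proves Theorem 3. ∎

## 4. Proof of Theorem 1

We first deal with bridges. A *branch* is a connected metric graph B with a distinguished vertex o of degree one, called its root. Put

$$n(B)=2\beta(B)+\#\{\text{leaves of }B\text{ other than }o\}.$$

Call B *nonnegative*, or *positive*, if Q is nonnegative, or positive definite, on {f ∈ H¹(B) : f(o) = 0}. Shrinking all lengths by a common factor turns a nonnegative branch into a positive one.

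**Lemma 4.** *Let B be a positive branch, let n = n(B), and put γ = −min{Q(f) : f(o) = 1}. Then*

$$L(B)\le n\arctan(\gamma/n).$$

*Consequently every nonnegative branch satisfies L(B) ≤ πn(B)/2.*

*Proof.* The minimiser f is unique. It is nonnegative, since |f| is also a minimiser. It solves f″ = −f with Kirchhoff conditions away from o, and integration by parts gives γ = f′(o).

At a zero of f, the outgoing derivatives are nonnegative and sum to zero, so f vanishes nearby. The zero set is therefore open and closed, and hence f > 0.

It follows that f is strictly concave on each edge. Insert vertices at its critical points and orient every edge in the direction in which f increases. The function c = f′/f satisfies c′ = −(1 + c²). It is positive at the tail of each edge and nonnegative at its head.

At a vertex v ≠ o, the incoming values of c and the outgoing values of c have the same sum c_v. So v has j_v ≥ 1 incoming edges. The orientation is acyclic, so o is its only source, and ∑_{v≠o}(j_v − 1) = β(B).

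We assign weights to the edges, treating the vertices v ≠ o in decreasing order of f. Let m_v be the total weight of the edges leaving v. Write the incoming values of c as q_i c_v, with q_i ≥ 0 and ∑q_i = 1.

- If j_v = 1 and v is not a leaf, give the incoming edge weight m_v.
- Otherwise, give the i-th incoming edge weight q_i m_v + 1.

All weights are at least 1. The total weight grows by 1 at each leaf, and by j_v ≤ 2(j_v − 1) at each vertex with j_v ≥ 2. So the edge at o has weight at most n.

Put P(m, c) = m arctan(c/m), with P(0, 0) = 0. For c ≥ 0 this function is nondecreasing in m. It is concave and homogeneous of degree one, hence superadditive. Evaluating P at the weight of each edge and its value of c at v, we obtain

$$\sum_{\text{edges into }v}P\ \ge\ P(m_v,c_v)\ \ge\sum_{\text{edges out of }v}P .$$

Along an edge of weight m ≥ 1,

$$-\frac{d}{dx}P(m,c(x))=\frac{m^2(1+c^2)}{m^2+c^2}\ge1 .$$

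Integrating over all edges gives L(B) ≤ P(n, γ). The last assertion follows by shrinking B slightly and passing to the limit. ∎

**Lemma 5.** *If λ₁ ≥ 1, then Γ is obtained by attaching nonnegative branches, at their roots, to a connected set K that is either a point or a bridgeless subgraph.*

*Proof.* Cutting a bridge [x, y] at a point z gives an x-side and a y-side. Let U_x be the set of z ∈ [x, y] for which the x-side carries a function vanishing at z with Q < 0. Define U_y in the same way. These sets are disjoint, by Section 2. They are relatively open, since functions vanishing near z are dense among those vanishing at z.

If an interior point z of some bridge lies in neither set, take K = {z}. Otherwise, by connectedness, exactly one of U_x and U_y is nonempty for each bridge. Orient the bridge towards x if U_x is nonempty, and towards y otherwise.

The components left after deleting all bridges are the vertices of a finite tree, whose edges we have just oriented. Take K to be a sink of this tree. ∎

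**Proof of the inequality.** Scale so that λ₁ = 1, and apply Lemma 5. If K is a point, Lemma 4 gives L ≤ π(β + N/2).

Otherwise, let K have length L_K and Betti number β_K. For e in K, the number R_e is the same in K and in Γ. Theorem 3 for Γ and formula (1) for K give

$$L_K\le\pi\Big(\beta_K+\frac{L_K}{L}\Big). \tag{7}$$

By Lemma 4, the branches have total length at most π(β − β_K + N/2). Adding the two bounds gives L ≤ π(β + N/2 + 1).

**The case of equality.** Equality forces L_K = L, so Γ is bridgeless. If β = 1, it is a circle.

Let β ≥ 2, and suppress the vertices of degree two. Equality holds in Theorem 3 for every edge e. So R_e = R = π(1 + 1/β) < 2π, and L = L₀.

Fix e. Equality in (6) shows that the balanced function F has r ≥ 1, and that F∘u solves f″ = −f on every edge. Rotate the circle so that F = F_r.

Since F has no zeros, u is not constant on any edge. We have F″ = −F on (0, π) and F″ = −β²F on (π, R). So |u′| = 1 over the first arc and |u′| = 1/β over the second. In particular u(e) ⊂ [0, π].

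Suppose that an endpoint of e were mapped into (0, π). At least three edge ends meet there, all with |u′| = 1, and two of them cover the same nearby levels. This contradicts (3). Hence u(e) = [0, π] and ℓ_e = π.

Thus all edges have length π. So E = β + 1, and Γ has two vertices. It has no loops, since a loop would have R_e = π. Therefore Γ is an equilateral pumpkin. Conversely, equilateral pumpkins have κ = β + 1 [KKMM, Section 3]. ∎

## 5. Proof of Theorem 2 (a), (b) and (d)

The spectral gap extends continuously to the closed simplex of edge lengths with sum 1, where edges of length zero are contracted [BL, Section 1.3 and Appendix A]. So κ\*(G) is the maximum of κ over all metrics on all contractions of G.

**(a)** The upper bound is Theorem 1. Contracting both sides of a largest bond gives a pumpkin, so κ\*(G) ≥ b.

If G is a single edge with two leaves, there is nothing more to prove. Otherwise, contract a spanning tree of the subgraph induced by the non-leaf vertices. This gives a stower with β loops and N pendant edges. Give the loops length π and the pendant edges length π/2. Then Q ≥ 0 on functions vanishing at the centre, so κ\*(G) ≥ β + N/2.

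**(b)** Sufficiency follows from (a).

For necessity, note that contracting a non-loop edge preserves β and does not increase N, while contracting a loop strictly decreases β + N/2. Suppose κ\*(G) = β + N/2 + 1. By Theorem 1, a maximising contraction has the same β and N as G, and is a subdivided pumpkin. So N = 0. The contraction has a bond of size β + 1, and every bond of a contraction is a bond of G.

**(d)** Put θ = arctan √2. Join two vertices x and z by β edges of length π and by one path of length 2θ. Attach pendant edges of length θ to this path at distances θ/2 and 3θ/2 from x. The resulting graph has Betti number β, two leaves and length πβ + 4θ.

It suffices to show that Q(f) ≥ 0 whenever f(x) + f(z) = 0. Each edge of length π contributes a nonnegative amount, by Wirtinger's inequality for antiperiodic functions.

Let p and q be the values of f at the attachment points. The middle part of the path is an interval of length θ with end values p, q. After changing the sign of f on one of the two outer parts, these join to form an interval of length θ with end values p, −q. By (2), the path and the pendant edges together contribute at least

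$$(2\cot\theta-\tan\theta)(p^2+q^2)=0 .$$

Hence λ₁ ≥ 1, as required. ∎

## 6. Proof of Theorem 2 (c)

For a metric graph put

$$X=L-\pi(\beta+N/2),\qquad \delta=\beta+N/2-b .$$

Suppose that λ₁ ≥ 1 and X > 0. We derive a contradiction when δ exceeds an absolute constant. Together with (a), this proves (c). Note that X ≤ π by Theorem 1, and that L > πδ. All constants below are absolute.

Put η = 1/10. We need one elementary inequality.

**Lemma 6.** *Let d ≥ 3 and φ₁, …, φ_d ∈ (0, π). If ∑cot φ_i ≤ (1/20)∑cot(φ_i/2), then*

$$\sum_i\varphi_i\ge\pi+\frac35\sum_{\varphi_i\le\eta}\varphi_i .$$

*Proof.* We first show that positive numbers y₁, …, y_d with sum less than π/2 satisfy

$$\sum\cot y_i\ge3\sum\tan y_i .$$

For d ≥ 4, sum the inequalities cot y_i ≥ tan(∑_{j≠i} y_j) ≥ ∑_{j≠i} tan y_j. For d = 3, let e₁, e₂, e₃ be the elementary symmetric functions of the tan y_i. Since cos(∑y_i) > 0, we have e₂ < 1. Thus ∑cot y_i = e₂/e₃ ≥ e₂²/e₃ ≥ 3e₁.

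Now put x_i = φ_i/2. The hypothesis says that ∑tan x_i ≥ 0.9∑cot x_i. Put y_i = 2x_i/5 if φ_i ≤ η, and y_i = x_i otherwise. The conclusion says that ∑y_i ≥ π/2.

If φ_i ≤ η, then cot y_i ≤ 2.6 cot x_i and tan x_i ≤ 0.01 cot x_i. So if the conclusion fails,

$$\sum\tan x_i\le\sum\tan y_i+0.01\sum\cot x_i\le\Big(\frac{2.6}3+0.01\Big)\sum\cot x_i .$$

This contradicts the hypothesis. ∎

### Step 1. Reductions

Each of the following operations preserves λ₁ ≥ 1 and X > 0. So does a sufficiently slight uniform shrinking, which also makes λ₁ > 1.

*Branches.* Apply Lemma 5. Since X > 0, the set K is not a point. Shrink slightly, so that all branches are positive.

Replace each branch B by n = n(B) pendant edges of length arctan(γ/n), with γ as in Lemma 4. By (2), minimising Q over the attached parts gives the same quadratic form on H¹(K) before and after the replacement. So λ₁ ≥ 1 persists. The quantity β + N/2 is unchanged, b does not increase, and L does not decrease, by Lemma 4.

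*Short cycles and pendant edges.* Repeatedly contract any cycle or pendant edge of length less than 1. Each step increases X by more than π/2 − 1 and decreases δ by at most 1. Since X ≤ π, there are at most five steps. The subgraph K stays bridgeless. It never becomes a point, because X > 0 and all pendant edges are shorter than π/2. Then suppress the vertices of degree two.

*An edge of length at least π.* Shrink slightly, so that λ₁ > 1 and no edge has length exactly π. Then Q is not nonpositive on any two-dimensional space, so Γ does not contain two disjoint open intervals of length π. Hence at most one edge is longer than π, and it is shorter than 2π.

If there is such an edge, choose a segment [x, z] of length π in its interior. Let g be the sine arch supported on this segment. Then Q(g) = 0 and Q(g, f) = −f(x) − f(z). If f(x) + f(z) = 0 and Q(f) < 0, then Q ≤ 0 on the span of f and g, which is impossible. So Q ≥ 0 on the hyperplane f(x) + f(z) = 0.

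By Wirtinger's inequality, this remains true after adding a new edge of length π from x to z. Adding it preserves X and decreases δ by at most 2.

After a final slight shrinking, δ has dropped by at most 7, and we may assume:

- Γ consists of a bridgeless subgraph K and pendant edges, and every vertex of K has degree at least 3 in Γ;
- the edges of K are shorter than π, and all cycles are longer than 1/2;
- the pendant edges have lengths in (1/2, π/2).

### Step 2. Notation

Let V be the vertex set of K, and consider the half-edges h at vertices v(h) ∈ V.

- If h belongs to an edge e of K, let h̄ be its other half, and put α_h = α_e = π − ℓ_e.
- If h belongs to a pendant edge e, put h̄ = h and α_h = π − 2ℓ_e.

Then 0 < α_h < π, and

$$X=\pi(|V|-1)-\tfrac12\sum_h\alpha_h . \tag{8}$$

By (2), the minimum of Q over functions with prescribed values f ∈ ℝ^V is −A(f), where

$$A(f)=\sum_h\Big(f_{v(h)}^2\cot\alpha_h+\frac{f_{v(h)}f_{v(\bar h)}}{\sin\alpha_h}\Big).$$

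Put t_h = cot(α_h/2). Define the *mass* of a vertex by M_v = ∑_{v(h)=v} t_h, and let m = ∑M_v. Then A(f, **1**) = ∑M_v f_v and A(**1**) = m > 0. Since A is not positive definite on any two-dimensional space,

$$A(f)\le\frac1m\Big(\sum_vM_vf_v\Big)^2 . \tag{9}$$

Let T be a spanning tree of K of minimum length. A *leg* is a half-edge at V that does not belong to an edge of T. There are 2β + N legs. Call a leg *long* if α_h ≤ η, and put

$$S=\sum_{h\text{ a long leg}}\alpha_h .$$

### Step 3. At most C₁ legs are not long

By (7), we have 0 < X ≤ π − ½∑α_h, where the sum is over the pendant legs. So fewer than 2π/η pendant legs are not long.

Let H be the union of the cycles all of whose edges are shorter than π − η. Put ω = 1/100 and c = (ω sin²ω)/4. We claim that, once L exceeds an absolute constant,

$$R_e\le\pi-c\qquad\text{for every edge } e \text{ of } H. \tag{10}$$

Use R, u, μ and ν from Section 3, whose construction does not require R > π. We may assume R ≥ π − ω. Also R < 2π, by Theorem 3, as soon as L > 2π.

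Put ρ = c/4. By averaging, there is a point s₀ with μ([s₀ − ρ, s₀ + ρ]) ≥ ρL/π. Let ψ₁ equal 1 on this arc and decrease linearly to 0 at distance 2ρ from s₀. For large L,

$$Q(\psi_1\circ u)\le 2/\rho-\rho L/\pi<0 .$$

Let ψ₂ be the sine arch of height 1 on the complementary arc, which has length R′ = R − c. Then Q(ψ₂∘u) ≥ 0, which by (4) reads

$$\frac{\pi^2-R'^2}{2R'}\ge\int\psi_2^2\,d\nu. \tag{11}$$

A cycle of H through e is mapped onto the whole circle, so one of its edges covers the antipode of s₀. That edge is shorter than π − η. Hence it has an endpoint v with

$$\operatorname{dist}(u(v),s_0)\ge \frac R2-\frac{\pi-\eta}2>4\omega .$$

By Step 1, the ball of radius ω about v has length at least 3ω. Its image lies in the arc J of length 2ω centred at u(v). So ν(J) ≥ ω. On J we have ψ₂ ≥ sin ω, so the right-hand side of (11) is at least 4c. Since R′ ≥ π/3, this gives π − R′ ≥ 2c, which is (10).

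Now L_K > πβ, because X > 0. By (1),

$$\sum_{e\subset K}\ell_e\Big(\frac1{R_e}+\frac1L-\frac1\pi\Big)=\beta+\frac{L_K}L-\frac{L_K}\pi<1 .$$

Every term is nonnegative, by Theorem 3. By (10), the term of an edge of H is at least cℓ_e/(πR_e). So ∑_{e⊂H} ℓ_e/R_e < π/c.

By (1), this sum is the expected number of edges of H missing from a random spanning tree. It is therefore at least the first Betti number of H.

Since T has minimum length, an edge of K outside T is a longest edge of its fundamental cycle. If it is shorter than π − η, that cycle lies in H. Fundamental cycles are independent, so there are fewer than π/c such edges. This completes Step 3.

### Step 4. Removing parts of small mass

Put ε = 1/(20(C₁ + 1)). Call Z ⊂ V *separating* if every component of T − Z has mass at most εm. Write T[Z] for the forest induced by T on Z. We claim that every separating set satisfies

$$X\le\pi(|Z|-1)-\sum_{e\subset T[Z]}\alpha_e-\frac S{10}. \tag{12}$$

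Form A⁻ from A by deleting the terms f_{v(h)}f_{v(h̄)}/sin α_h of the long legs and restricting to vectors that vanish on Z. Its matrix has nonnegative off-diagonal entries. By Step 3, each irreducible block is a union of at most C₁ + 1 components of T − Z, so it has mass at most m/20.

For f ≥ 0 supported in one block, (9) and the Cauchy–Schwarz inequality give

$$A^-(f)\le A(f)\le\tfrac1{20}\sum M_vf_v^2 .$$

Apply the Perron–Frobenius theorem to M^{-1/2}A⁻M^{-1/2} on each block, where M = diag(M_v). We obtain a vector f that is positive on V∖Z, zero on Z, and satisfies (A⁻f)_v ≤ M_v f_v/20 for v ∉ Z.

For each half-edge h at a vertex outside Z, define φ_h ∈ (0, α_h] as follows. If h is a long leg, put φ_h = α_h. Otherwise put

$$\cot\varphi_h=\cot\alpha_h+\frac{f_{v(\bar h)}}{f_{v(h)}\sin\alpha_h}. \tag{13}$$

At every v ∉ Z,

$$\sum_{v(h)=v}\cot\varphi_h=\frac{(A^-f)_v}{f_v}\le\frac{M_v}{20}\le\frac1{20}\sum_{v(h)=v}\cot\frac{\varphi_h}2 .$$

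Apply Lemma 6 at each such vertex, sum, and subtract the contribution of the long legs. This gives

$$\sum_{\substack{v(h)\notin Z\\ h\text{ not a long leg}}}\varphi_h\ \ge\ \pi|V\setminus Z|-\tfrac25S . \tag{14}$$

Equation (13) is equivalent to f_{v(h)} sin(α_h − φ_h) = f_{v(h̄)} sin φ_h. So the half-edges in (14) satisfy φ_h + φ_{h̄} = α_h if v(h̄) ∉ Z, including the case h̄ = h, and φ_h = α_h if v(h̄) ∈ Z.

Thus each edge that appears in (14) contributes the same amount there as it does to ½∑α_h. The long legs and the edges of T[Z] do not appear in (14). Hence

$$\tfrac12\sum_h\alpha_h\ge\Big(\pi|V\setminus Z|-\tfrac25S\Big)+\tfrac12S+\sum_{e\subset T[Z]}\alpha_e .$$

Together with (8), this proves (12).

We apply (12) to two separating sets.

*First set.* Root T. Repeatedly choose a vertex farthest from the root among those whose remaining subtree has mass greater than εm. Put it in Z and delete that subtree. This produces a separating set with |Z| < 1/ε. Since X > 0, (12) gives

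$$S\le10\pi/\varepsilon . \tag{15}$$

*Second set.* Each edge of T divides V into two sides. Call a side *light* if its mass is at most εm. From now on, let Z be the set of vertices that lie in no light side.

The complements of the light sides are subtrees of mass greater than m/2, so they intersect pairwise. By the Helly property of subtrees, T[Z] is a nonempty tree. Each component of T − Z is a light side, so Z is separating. Since T[Z] has |Z| − 1 edges, (12) becomes

$$0<X\le\sum_{e\subset T[Z]}\ell_e-\frac S{10}. \tag{16}$$

Both sides of each edge of T[Z] have mass greater than εm. So T[Z] has fewer than 1/ε leaves, and it is a union of at most 1/ε paths.

### Step 5. The tree T[Z] is short

Fix an edge e of T[Z]. Call a half-edge h *crossing* if v(h) and v(h̄) lie on different sides of e.

Let a₊ and a₋ be the sums of t_h over the non-crossing half-edges on the two sides. Let w be the sum of t_h over the crossing half-edges on one side; it is the same for both sides. The two sides have masses a_± + w > εm, and m = a₊ + a₋ + 2w.

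Apply (9) to the vector equal to ±1 on the two sides. It gives

$$a_++a_--\sum_{h\text{ crossing}}\frac1{t_h}\le\frac{(a_+-a_-)^2}m .$$

Rearranging,

$$\sum_{h\text{ crossing}}\frac1{t_h}\ \ge\ \frac{2a_+(a_-+w)+2a_-(a_++w)}m\ \ge\ 2\varepsilon(a_++a_-). \tag{17}$$

We first bound the left-hand side. The long legs contribute at most S. There are at most C₁ + 2 other crossing half-edges. By the minimality of T, each lies on an edge of length ℓ ≥ ℓ_e, so it contributes cot(ℓ/2) ≤ 2/ℓ_e. By (15) and ℓ_e < π, the left-hand side of (17) is at most C₂/ℓ_e.

Next let q_e be the number of non-crossing legs. The crossing edges form a bond, so at most 2b of the 2β + N legs cross. Thus q_e ≥ 2δ. If δ ≥ C₁, at least q_e/2 of the non-crossing legs are long. Long legs satisfy t_h ≥ 1/α_h, so Cauchy–Schwarz gives a₊ + a₋ ≥ q_e²/(4S). Hence (17) yields

$$\ell_e\le C_3\,S/q_e^2 . \tag{18}$$

Now traverse a path in T[Z]. For an edge e of the path, let D_e be the number of legs on the side behind e minus the number on the side ahead. Crossing legs cancel in pairs, so q_e ≥ |D_e|.

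The integer D_e strictly increases along the path. Indeed, each interior vertex of the path has a third half-edge. This is either a leg or leads into a subtree containing a leaf of T, and every leaf of T carries legs.

Summing (18) over at most 1/ε paths, we obtain

$$\sum_{e\subset T[Z]}\ell_e\le\frac{C_3S}{\varepsilon}\sum_{i\in\mathbb Z}\frac1{\max\{2\delta,|i|\}^2}\le\frac{C_4S}{\delta}.$$

This contradicts (16) when δ > 10C₄, and Theorem 2 (c) follows. ∎

## 7. What remains open

The constant C₀ given by this proof is effective but very large. For graphs with b > β + N/2 − C₀ that are not covered by (b), Theorem 2 determines κ\*(G) only to within 1. Part (d) shows that values other than the stower and pumpkin values occur in this range. I do not know whether they occur for leafless graphs, that is, whether κ\*(G) ∈ {β, β + 1} whenever N = 0.
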